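\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\text{pro--}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\lcl}{\mathcal{L}}
\newcommand{\rcl}{\mathcal{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\col}{\colon\thinspace}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\fib}{hofib}

\title[The Postnikov model structure on pro--$G$--spectra]
{A short construction of the Postnikov model structure on pro--$G$--spectra}
\author{Claude}
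\date{Autonomous unpublished manuscript}
\subjclass{Primary 55P91; Secondary 18G55}

\begin{document}

\begin{abstract}
We give a direct proof of Fausk's theorem that pro--modules over an
orthogonal $G$--ring spectrum form a proper simplicial stable model
category in which every object is equivalent to its Postnikov tower.
One cell attachment argument supplies all the factorizations needed
for modules. Weak equivalences of pro--modules are detected by maps
into bounded above modules, and the essential lifting problem is solved
by choosing a nullhomotopy. The ring spectrum need not be connective.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the model structure on which Fausk bases the
homotopy theory of pro--$G$--spectra \cite[Theorem 9.4]{fau}. Let
$\mm_R$ be the category of modules over an orthogonal $G$--ring
spectrum $R$. One collection $\cc$ of subgroups of $G$ specifies the
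cells, a second collection $\ww$ specifies the homotopy groups, and a
function $d$ on $\ww$ specifies where these groups are truncated. The
result is the $d$--Postnikov $\ww$--$\cc$--model structure on
$\p\mm_R$. Its weak equivalences are the maps that, for each $n$, are
isomorphic to levelwise $n$--equivalences. In Theorem \ref{main} we
reprove its existence, including the description of the three classes
of maps and the fact that it is proper, simplicial and stable.

The original proof has two halves. The first passes from $G$--spaces
to a levelwise model structure on $\mm_R$, then to a stable model
structure, which requires a Whitehead theorem for $\Omega$--spectra,
then to a Bousfield localization, and finally to a factorization
through $n$--equivalences. The second applies the theory of t-model
categories of Fausk and Isaksen \cite{tfi}, which rests on their theory
of filtered model categories \cite{ffi}. We shorten both halves.

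In Proposition \ref{factor} we factor a map of modules through a
relative cell complex of prescribed connectivity. The cells are
attached directly to the given module, so no earlier model structure
is needed to reduce to the cofibrant case. Connectivity $-\infty$ and
$+\infty$ give the $\ww$--$\cc$--model structure on $\mm_R$, and
connectivity $d+n$ gives the t-structure. The only equivariant input is
Lemma \ref{homology}, which says that homotopy groups form a homology
theory.

For pro--modules we work with the maps that induce isomorphisms on
$\colim_s [X_s,T]$ for all bounded above modules $T$. The
two-out-of-three axiom, which is the usual difficulty in a
pro--category, is automatic for these maps. In Proposition \ref{key} we
show that they have the required lifting property and that they are
exactly Fausk's weak equivalences. Neither filtered model categories
nor the strict model structure is used.

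We assume standard facts about model categories \cite{hir,hov}, the
formal properties of pro--categories listed in Subsection
\ref{sec:pro}, and Illman's triangulation theorem. No result of
\cite{fau,ffi,tfi} is assumed. As in \cite{tfi}, factorizations in a
pro--category are not required to be functorial.

There are other general constructions of model structures on
pro--categories. That of Barnea and Schlank \cite{bs} requires the
two-out-of-three property for essentially levelwise equivalences.
Christensen and Isaksen \cite{ci} and Blom and Moerdijk \cite{bm} define
weak equivalences by maps into test objects, as we do. They start from
a set of test objects, whereas the bounded above modules form a proper
class.

\subsection{Acknowledgements}
Several ingredients are borrowed. Lemma \ref{homology} is proved by
the classical arguments; compare \cite[III.3]{mma}. Proposition
\ref{factor} combines Bousfield's cardinality argument \cite{bou} with a
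small object argument for a class of maps, in the spirit of Chorny
\cite{cho}. Testing pro--objects against truncated objects goes back to
Artin and Mazur \cite[\S 4]{am}, and Kerz, Saito and Tamme define weak
equivalences in the $\infty$--category of pro--spectra in this way
\cite[2.7]{kst}. Lemma \ref{criterion} is a form of
\cite[3.1]{ffi}. The induction in Lemma \ref{prowfs} comes from
\cite{eh,strict,ffi}, and the pullback and pushout in the last step of
Proposition \ref{key} are adapted from Isaksen \cite[10.4]{pro}.

\section{Orthogonal $G$--spectra}

We fix our hypotheses and record the elementary properties of cell
complexes and homotopy groups. No model structure appears in this
section.

\subsection{Modules and collections of subgroups}
Spaces are compactly generated and weak Hausdorff. Let $G$ be a
topological group. Let $\uu$ be a $G$--universe, that is, a countably
infinite sum of copies of a real $G$--inner product space containing a
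trivial line. Its finite dimensional $G$--subspaces $V$ are the
\emph{indexing representations}, and $G$ is required to act on each of
them through a compact Lie quotient group.

Let $R$ be a monoid in orthogonal $G$--spectra indexed on $\uu$
\cite[II]{mma}, \cite[Section 3]{fau}, and let $\mm_R$ be the category
of $R$--modules and equivariant module maps. Limits, colimits, and
smash products and function spectra with based spaces are formed
separately on each space $X(V)$. The functor $X\mapsto X(V)$ to based
$G$--spaces has a left adjoint $\Sigma^R_V$.

A \emph{collection} is a nonempty set of closed subgroups of $G$ that
is closed under conjugation. Write $\overline{UK}$ for the closed
subgroup generated by $U$ and $K$. Throughout the paper $\cc$ and $\ww$
are collections satisfying two conditions.
\begin{enumerate}
\item[(H1)] If $U,U'\in\cc$ and $K\in\ww$, then $U\cap U'$ and
$\overline{UK}$ are in $\cc$.
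\item[(H2)] If $H\in\cc$ and $V$ is an indexing representation, then
$G/H_+\wedge S^V$ is built from the basepoint by attaching cells
$G/L\times D^m$ with $L\in\cc$.
\end{enumerate}

\begin{rem}
These conditions follow from the hypotheses of \cite[Theorem 9.4]{fau},
namely that $\cc\ww\subset\cc$ and that $\cc$ is $\uu$--Illman. The
first hypothesis is the second half of (H1). The Illman conditions of
\cite[2.14 and Section 4]{fau} say that $G/H\times G/L$ is a cell
complex with isotropy groups in $\cc$ whenever $H\in\cc$ and $L$ either
is in $\cc$ or is the stabilizer of a vector of $\uu$. In particular the
isotropy group $H\cap L$ is in $\cc$. Illman's theorem says that a
compact smooth manifold with a smooth action of a compact Lie group has
a finite equivariant CW structure \cite{ill}. So $S^V$ has cells
$G/L\times D^m$ with $L$ the stabilizer of a vector, and (H2) follows.
\end{rem}

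\subsection{Cell complexes}

\begin{defn}
A \emph{relative $\cc$--cell complex}, or relative cell complex, is a
transfinite composite of cobase changes of the maps
\[
A\wedge S^{m-1}_+\to A\wedge D^m_+,\qquad
A=\Sigma^R_V G/H_+,\quad H\in\cc,\quad m\geq 0 .
\]
A \emph{cofibration} is a retract of a relative cell complex. A module
$Z$ is a \emph{cell complex} if $*\to Z$ is a relative cell complex.
\end{defn}

Subcomplexes of a relative cell complex $X\to Y$ are understood to
contain $X$, and only the cells outside $X$ are counted. Three facts
hold for the same reasons as for spaces.

First, the pushout--product of a cofibration with the inclusion of a
finite CW pair is a cofibration, and likewise for relative cell
complexes. Second, a cofibration $f\col X\to Y$ has the homotopy
extension property. Hence each $f(V)$ is a closed inclusion, and the map
$Cf\to Y/X$ from the mapping cone is a homotopy equivalence.

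Third, if $X\to Y$ is a relative cell complex, then each cell and each
compact subset of $Y(V)$ lies in a finite subcomplex. Indeed, a set with
at most one point in each open cell of $Y(V)$ is closed and discrete, so
a compact set meets finitely many open cells. An attaching map is
determined by a map from the compact space $S^{m-1}$ to some $Y(V)^H$,
so the claim follows by induction over the cells.

\subsection{Homotopy groups}
Choose a trivial subspace $\rr^\infty\subset\uu$. Let $V+m$ mean
$V\oplus\rr^m$ if $m\geq0$, and the complement of $\rr^{-m}$ in $V$ if
$m<0$ and $\rr^{-m}\subset V$.

\begin{defn}
For $m\in\zz$, $H\in\cc$ and $K\in\ww$, put
\[
\pi^H_m X=\colim_V\,[S^{V+m},X(V)]^H,\qquad
\Pi^K_m X=\colim_{U\in\cc}\,\pi_m^{\overline{UK}}X .
\]
The brackets denote based $H$--homotopy classes. The second colimit is
taken along restriction maps, and it is directed by (H1). A map is a
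\emph{$\ww$--equivalence} if it induces isomorphisms on all $\Pi^K_m$.
\end{defn}

\begin{lem}\label{homology}
Let $K\in\ww$ and write $\Pi_m=\Pi^K_m$.
\begin{enumerate}
\item Suspension is an isomorphism $\Pi_mX\to\Pi_{m+1}(X\wedge S^1)$.
\item Every map $f\col X\to Y$ has a natural long exact sequence
\[
\cdots\to\Pi_mX\to\Pi_mY\to\Pi_mCf\to\Pi_{m-1}X\to\cdots .
\]
\item If a cell complex $Z$ is the directed union of subcomplexes
$Z_a$, then $\Pi_mZ=\colim_a\Pi_mZ_a$.
\item If $p\col E\to B$ has the right lifting property with respect to
all cofibrations, then $\Pi_*p$ is an isomorphism. If it has the right
lifting property with respect to the cofibrations that are homotopy
equivalences, then there is a natural long exact sequence relating
$\Pi_*$ of $p^{-1}(*)$, $E$ and $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Directed colimits are exact, so it is enough to treat $\pi^H_*$ for
$H\in\cc$.

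(1) Given $V$, identify $S^1$ with the sphere of a trivial line $L$
orthogonal to $V$, and let $\mu\col X(V)\wedge S^1\to X(V\oplus L)$ be
the structure map. Suppose $x\col S^{V+m}\to X(V)$ represents an element
of the kernel. After enlarging $V$, the map $x\wedge S^1$ is
nullhomotopic. Then so is $\mu(x\wedge S^1)$, which represents the same
class as $x$.

For surjectivity, take $y\col S^{V+m}\wedge S^1\to X(V)\wedge S^1$ and
put $x=\mu y$. The representative of the class of $y$ at $V\oplus L$ is
$(\mu\wedge S^1)\,\tau\,(y\wedge S^1)\,\tau$, where $\tau$ interchanges
the two circles. Now $\tau$ is homotopic to a reflection $\rho$ of the
last circle, and $\rho(y\wedge S^1)\rho=y\wedge S^1$. So the class of
$y$ is that of $x\wedge S^1$.

(2) The composite $X\to Cf$ is nullhomotopic. Suppose that
$y\col S^{V+m}\to Y(V)$ becomes nullhomotopic in $Cf(V)$. A nullhomotopy
gives a map from the Puppe sequence of the identity of $S^{V+m}$ to that
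of $f(V)$. Its fourth term is a map
$x\col S^{V+m}\wedge S^1\to X(V)\wedge S^1$ with
$(f\wedge S^1)x\simeq y\wedge S^1$. By (1), the class of $y$ comes from
$\pi^H_mX$. This proves exactness at $Y$. Apply it to the successive
maps in the Puppe sequence of $f$, and use (1).

(3) Spheres and their cylinders are compact.

(4) For indexing representations $V$ and $V'$, the functor
$X\mapsto\map(S^{V'},X(V))^H$ is corepresented by
$\Sigma^R_V(G/H_+\wedge S^{V'})$, which is a cell complex by (H2). By
adjunction this functor takes $p$ to an acyclic Serre fibration in the
first case and to a Serre fibration in the second. Take $V'=V-\rr^k$,
with $k$ large for the degrees in question, and pass to the colimit of
homotopy groups over $V$.
\end{proof}

\section{Postnikov t-model structures}

We construct one family of weak factorization systems on $\mm_R$, and
read off from it both the model structure and the t-structure. Recall
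that a \emph{weak factorization system} is a pair of classes of maps,
each closed under retracts, such that the left class has the left
lifting property with respect to the right class and every map factors
as a left map followed by a right map. Each class is then characterized
by its lifting property against the other.

\subsection{Factorizations of prescribed connectivity}

\begin{defn}
Let $e\col\ww\to\zz\cup\{-\infty,\infty\}$ be a function. A module $Z$
is \emph{$e$--connected} if $\Pi^K_mZ=0$ for all $K\in\ww$ and all
integers $m\leq e(K)$. A map is $e$--connected if its mapping cone is.
\end{defn}

Every map is $(-\infty)$--connected, and the $\infty$--connected maps
are the $\ww$--equivalences.

\begin{pro}\label{factor}
For every $e$, the $e$--connected cofibrations are the left class of a
weak factorization system on $\mm_R$ with functorial factorizations.
\end{pro}

\begin{proof}
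Up to isomorphism there is only a set of finite cell complexes $Z$. Let
$\kappa$ be an infinite cardinal that bounds the cardinalities of $\ww$
and of all their groups $\Pi^K_mZ$. Call a relative cell complex
$X\to Y$ \emph{good} if $Y/X$ is $e$--connected, and \emph{small} if it
is good and has at most $\kappa$ cells. By Lemma \ref{homology}(2),(3),
good complexes are closed under cobase change and transfinite
composition. If $Y'$ is a subcomplex and both $X\to Y'$ and $X\to Y$ are
good, then $Y'\to Y$ is good, by the exact sequence
\[
\Pi^K_m(Y/X)\to\Pi^K_m(Y/Y')\to\Pi^K_{m-1}(Y'/X).
\]

\emph{Step 1: a good complex $X\to Y$ is a transfinite composite of
small ones.} By the preceding observations it suffices to put a given
cell in a small subcomplex; we then repeat the process relative to that
subcomplex. Let $Y_0$ be a finite subcomplex containing the cell.
Suppose $Y_i$ has at most $\kappa$ cells. By Lemma \ref{homology}(3), the
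groups $\Pi^K_m(Y_i/X)$ with $m\leq e(K)$ have at most $\kappa$ elements
altogether. Each element vanishes in $Y/X$, and hence vanishes once a
suitable finite subcomplex is adjoined to $Y_i$. Adjoin one such
subcomplex for each element to obtain $Y_{i+1}$. The union of the $Y_i$
is small.

\emph{Step 2: every map $X\to Y$ factors as a good complex followed by
a map with the right lifting property for good complexes.} Let
$\lambda=\kappa^+$. We construct modules $X_\alpha$ over $Y$ for
$\alpha\leq\lambda$, starting with $X_0=X$ and taking unions at limit
ordinals. Consider all factorizations $X_\alpha\to Z\to Y$ in which
$X_\alpha\to Z$ is small, each presented by a sequence of attaching maps
of length less than $\lambda$. They form a set. Let $X_{\alpha+1}$ be
the sum of these modules $Z$, amalgamated along $X_\alpha$. Then
$X\to X_\lambda$ is good. Presentations can be pushed forward, so the
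construction is functorial.

By Step 1 it suffices to solve lifting problems from a small complex
$A\to B$ to $X_\lambda\to Y$. Put $Z=X_\lambda\amalg_AB$; we need a
retraction $Z\to X_\lambda$ over $Y$. Each of the at most $\kappa$ new
cells lies in a finite subcomplex of $X\to Z$. Since $\lambda$ is
regular, there is an $\alpha<\lambda$ such that $X_\alpha$ and the new
cells form a subcomplex $Z'$. Then $Z=X_\lambda\amalg_{X_\alpha}Z'$ and
$Z'/X_\alpha\cong B/A$. Thus $X_\alpha\to Z'$ is small, and by
construction there is a map $Z'\to X_{\alpha+1}$ under $X_\alpha$ and
over $Y$. This gives the retraction.

\emph{Step 3: an $e$--connected cofibration $j$ is a retract of a good
complex.} Step 2 for the function $-\infty$ gives $j=qi$, where $i$ is
a relative cell complex and $q$ has the right lifting property for all
cofibrations. So $j$ is a retract of $i$. By Lemma \ref{homology}(4),
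$q$ is a $\ww$--equivalence, and therefore $i$ is good.

The $e$--connected cofibrations are closed under retracts, so Steps 2
and 3 prove the proposition.
\end{proof}

\subsection{The $\ww$--$\cc$--model structure}
We use the following standard criterion here and in Section
\ref{sec:prospectra}.

\begin{lem}\label{recognition}
Let $C$ and $W$ be classes of maps in a complete and cocomplete
category, with $W$ closed under retracts and two-out-of-three. Suppose
that $C$ and $C\cap W$ are left classes of weak factorization systems,
and that the right class of $C$ is contained in $W$. Then $C$ and $W$
are the cofibrations and weak equivalences of a model structure.
\end{lem}

\begin{proof}
Let $F$ be the right class of $C\cap W$. We need $F\cap W$ to be the
right class of $C$, and one inclusion is clear. Factor $p\in F\cap W$ as
$qi$, with $i\in C$ and $q$ in the right class of $C$. Then
$i\in C\cap W$, so $p$ is a retract of $q$.
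\end{proof}

\begin{pro}\label{modules}
The cofibrations and the $\ww$--equivalences define a proper simplicial
stable model structure on $\mm_R$.
\end{pro}

\begin{proof}
Lemma \ref{recognition} applies, by Lemma \ref{homology}(4) and
Proposition \ref{factor} for $e=\pm\infty$. Cobase change preserves the
quotient of a cofibration, and base change preserves the fiber of a
fibration. So properness follows from the five lemma and Lemma
\ref{homology}(2),(4).

The tensor with a simplicial set $L$ is $X\wedge|L|_+$, and the cotensor
is $F(|L|_+,X)$. The pushout--product of a cofibration $X\to Y$ with
$\partial\Delta^m\to\Delta^m$ is a cofibration with quotient
$(Y/X)\wedge S^m$. Its pushout--product with a horn inclusion is a
cofibration with contractible quotient. By Lemma \ref{homology}(1),(2),
the model structure is simplicial.

Both $\Sigma=-\wedge S^1$ and $\Omega=F(S^1,-)$ shift the groups
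$\Pi^K_*$ by one degree, so they preserve and reflect
$\ww$--equivalences. The unit $X\to\Omega\Sigma X$ is a
$\ww$--equivalence by Lemma \ref{homology}(1), and then so is the counit
by a triangle identity. Hence the model structure is stable.
\end{proof}

This is the $\ww$--$\cc$--model structure, and its fibrations are the
\emph{$\ww$--$\cc$--fibrations}. Let $\dd$ be its homotopy category. By
stability $\dd$ is triangulated, and a square in $\mm_R$ is homotopy
cartesian if and only if it is homotopy cocartesian \cite[7.1]{hov}.
Mapping cones preserve $\ww$--equivalences, so
$X\to Y\to Cf\to\Sigma X$ is a distinguished triangle for every map $f$.

\subsection{The $d$--Postnikov t-structure}
Fix a function $d\col\ww\to\zz\cup\{-\infty,\infty\}$.

\begin{defn}
For $n\in\zz$, put
\begin{align*}
\dd_{\geq n}&=\{X\mid \Pi^K_mX=0\text{ for }K\in\ww,\ m<d(K)+n\},\\
\dd_{\leq n-1}&=\{T\mid \dd(X,T)=0\text{ for all }X\in\dd_{\geq n}\}.
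\end{align*}
A map $f$ is an \emph{$n$--equivalence} if $\fib f\in\dd_{\geq n}$, and
a \emph{co--$n$--equivalence} if $\fib f\in\dd_{\leq n-1}$. Let $C_n$ be
the class of cofibrations that are $n$--equivalences, and let $F_n$ be
the class of maps with the right lifting property for $C_n$. Put
$F_\infty=\bigcup_nF_n$.
\end{defn}

The $n$--equivalences are the $(d+n)$--connected maps. So $(C_n,F_n)$ is
a weak factorization system by Proposition \ref{factor}, and
$F_n\subset F_{n+1}$.

\begin{lem}\label{tstructure}
The class $F_n$ consists of the fibrations that are
co--$n$--equivalences. The pair $(\dd_{\geq0},\dd_{\leq0})$ is a
t-structure on $\dd$.
\end{lem}

\begin{proof}
A map in $F_n$ is a fibration, since $C_n$ contains the acyclic
cofibrations. Let $T$ be its fiber, so that $T\to *$ is in $F_n$. If
$X\in\dd_{\geq n}$ is cofibrant, then the inclusion of $X$ in its cone
is in $C_n$. So every map $X\to T$ is nullhomotopic, and
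$T\in\dd_{\leq n-1}$.

Conversely, let $p$ be a fibration and a co--$n$--equivalence. Write
$p=qi$ with $i\in C_n$ and $q\in F_n$. The triangle
$\Sigma^{-1}\fib q\to\fib i\to\fib p$ shows that $\fib i$ is in
$\dd_{\leq n-1}$. It is also in $\dd_{\geq n}$, so it is zero. Thus $i$
is an acyclic cofibration, and $p$ is a retract of $q$.

Factoring $X\to *$ by $(C_0,F_0)$ gives a triangle $X'\to X\to X''$ with
$X'\in\dd_{\geq0}$ and $X''\in\dd_{\leq-1}$. The other axioms for a
t-structure hold by definition.
\end{proof}

A t-structure is determined by $\dd_{\geq0}$, so these are the
$n$--equivalences and co--$n$--equivalences of the $d$--Postnikov
t-model structure of \cite[Section 8]{fau}.

\section{Pro--$G$--spectra}\label{sec:prospectra}

We lift weak factorization systems from $\mm_R$ to $\p\mm_R$, state the
theorem, and verify the axioms.

\subsection{Preliminaries on pro--categories}\label{sec:pro}
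We use the following general facts.

The category $\p\mm_R$ is complete and cocomplete \cite[11.1]{pro}.
Finite limits and colimits are computed levelwise, and a pro--object is
the limit of its terms, regarded as constant pro--objects. For a finite
poset $P$, the functor $\p(\mm_R^P)\to(\p\mm_R)^P$ is an equivalence
\cite[6.4.3]{ks}. In particular, a map of pro--modules is the same as a
pro--object in the category of arrows.

Every pro--object can be reindexed by a directed set in which each
element has finitely many predecessors \cite[2.1.6]{eh}. Multiplying by
$\mathbb{N}$, we may assume there is no largest element. We index level
maps by such sets, with structure maps $X_t\to X_s$ for $t\geq s$.

\begin{defn}
Let $M$ be a class of maps in $\mm_R$. A pro--map is an
\emph{essentially levelwise $M$--map} if it is isomorphic to a level map
$\{f_s\}$ with every $f_s$ in $M$. It is a \emph{special $M$--map} if it
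is isomorphic to a level map $f\col X\to Y$, on a cofinite directed set,
whose matching maps
\[
M_sf\col X_s\to Y_s\times_{\lim_{t<s}Y_t}\lim\nolimits_{t<s}X_t
\]
are all in $M$.
\end{defn}

\begin{lem}\label{criterion}
A pro--map $f$ is an essentially levelwise $M$--map if and only if every
map of arrows from $f$ to a constant arrow factors through a constant
arrow in $M$.
\end{lem}

\begin{proof}
A map from a pro--object to a constant object factors through one of its
terms, which gives necessity. Conversely, write $f=\{f_s\}$ and choose
factorizations $f\to g_s\to f_s$ with $g_s\in M$. The category of all
maps from $f$ to constant arrows is cofiltered, and each of its objects
receives a map from some $f\to g_s$. So the small full subcategory on
the objects $f\to g_s$ is cofiltered and cofinal. The diagram of the
$g_s$ on this subcategory is a pro--object isomorphic to $f$.
\end{proof}

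\begin{lem}\label{prowfs}
Let $(\lcl_n,\rcl_n)$, for $n\geq0$, be weak factorization systems on
$\mm_R$ with $\rcl_n\subset\rcl_{n+1}$, and put $\rcl=\bigcup_n\rcl_n$.
Let $\lcl$ be the class of pro--maps that are essentially levelwise
$\lcl_n$--maps for every $n$.
\begin{enumerate}
\item A pro--map is in $\lcl$ if and only if it has the left lifting
property for the constant maps in $\rcl$.
\item Every level map factors as $pj$ on the same index set, where $j$
is in $\lcl$ and is levelwise in $\lcl_0$, and $p$ is a special
$\rcl$--map and is levelwise in $\rcl$.
\item The class $\lcl$ and the retracts of special $\rcl$--maps form a
weak factorization system on $\p\mm_R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A square from a map in $\lcl$ to a map in $\rcl_n$ factors through a
map in $\lcl_n$, so it has a lift. Conversely, suppose $j$ has the
lifting property, and let $j\to g$ be a map to a constant arrow. Write
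$g=pi$ with $i\in\lcl_n$ and $p\in\rcl_n$. Lifting against $p$ factors
$j\to g$ through $i$. Now apply Lemma \ref{criterion}.

We next observe that a map $j\col X\to Y$ in $\lcl$ lifts against a
special $\rcl$--map $p\col E\to B$. A lift is a compatible family of
pro--maps $Y\to E_s$. Those already chosen for $t<s$ combine with
$Y\to B_s$ to give a lifting problem from $j$ to the constant map
$M_sp$. By (1) it has a solution, so the family exists by induction
on $s$.

(2) Let $X\to Y$ be a level map and let $n(s)$ be the number of
predecessors of $s$. By induction on $s$, factor
\[
X_s\to Y_s\times_{\lim_{t<s}Y_t}\lim\nolimits_{t<s}Z_t
\]
as a map $j_s\col X_s\to Z_s$ in $\lcl_{n(s)}$ followed by a map in
$\rcl_{n(s)}$. Then $p\col Z\to Y$ is special. For each $n$, the indices
with $n(s)\geq n$ are cofinal, and $j_s\in\lcl_n$ for these indices. So
$j\in\lcl$. The induction of the previous paragraph, run over the finite
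set of $t\leq s$, shows that every map in $\lcl_{n(s)}$ lifts against
$p_s$. So $p_s\in\rcl_{n(s)}$.

(3) We have proved the lifting and factorization properties, and $\lcl$
is closed under retracts by (1).
\end{proof}

\subsection{The Postnikov model structure on $\p\mm_R$}
The following is \cite[Theorem 9.4]{fau}, without the assumption that
$R$ is connective or commutative.

\begin{thm}\label{main}
Let $\cc$ and $\ww$ be collections satisfying \textup{(H1)} and
\textup{(H2)}, let $R$ be a monoid in orthogonal $G$--spectra, and let
$d\col\ww\to\zz\cup\{-\infty,\infty\}$ be a function. Then $\p\mm_R$
has a proper simplicial stable model structure in which:
\begin{enumerate}
\item a map is a cofibration if and only if it is essentially levelwise
a retract of a relative $\cc$--cell complex;
\item a map is a weak equivalence if and only if, for each integer $n$,
it is an essentially levelwise $n$--equivalence for the $d$--Postnikov
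t-structure;
\item a map is a fibration if and only if it is a retract of a special
$F_\infty$--map.
\end{enumerate}
The class $F_\infty$ consists of the $\ww$--$\cc$--fibrations that are
co--$n$--equivalences for some $n$.
\end{thm}

The last sentence is Lemma \ref{tstructure}. The rest is proved in the
next subsection. The theorem has the following consequence for
Postnikov towers.

\begin{cor}
There is a natural tower $X\to\{P_nX\}$ in $\mm_R$, with
$P_nX\in\dd_{\leq n}$, such that $Y\to\{P_nY_s\}_{n,s}$ is a weak
equivalence for every pro--module $Y$.
\end{cor}

\begin{proof}
Let $X\to P_nX\to *$ be the factorization for $(C_{n+1},F_{n+1})$
constructed in Proposition \ref{factor}. The cardinal $\kappa$ does not
depend on $e$, and a complex that is small for one function is small for
any lower function. So Step 2 also gives natural maps $P_{n+1}X\to P_nX$
under $X$. The map $Y_s\to P_nY_s$ is an $m$--equivalence on the cofinal
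set of indices with $n\geq m$.
\end{proof}

\subsection{Verifying the model structure axioms}
We apply Lemma \ref{prowfs} to two sequences. One is constant, given by
the cofibrations and acyclic fibrations of $\mm_R$. The other is
$(C_n,F_n)$, for $n\geq0$.

\begin{defn}
A module $T$ is \emph{bounded above} if it is in $\dd_{\leq n}$ for some
$n$. For a pro--module $X$, put
\[
H(X;T)=\colim_s\dd(X_s,T).
\]
A pro--map is a \emph{cohomology equivalence} if it induces an
isomorphism on $H(-;T)$ for every bounded above $T$.
\end{defn}

Cohomology equivalences are closed under retracts and two-out-of-three,
and they include the levelwise $\ww$--equivalences. Bounded above
modules are closed under shifts and directed colimits are exact. So a
level map $f$ is a cohomology equivalence if and only if $H(Cf;T)=0$
for all bounded above $T$, where $Cf=\{Cf_s\}$.

\begin{pro}\label{key}
\mbox{}
\begin{enumerate}
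\item A pro--map is a cohomology equivalence if and only if it is an
essentially levelwise $n$--equivalence for every $n$.
\item An essentially levelwise cofibration is a cohomology equivalence
if and only if it has the left lifting property for the constant maps in
$F_\infty$.
\end{enumerate}
\end{pro}

\begin{proof}
If $T\in\dd_{\leq n}$, then $\dd(-,T)$ inverts $(n+1)$--equivalences.
This proves the ``if'' part of (1). The ``if'' part of (2) then follows
from Lemma \ref{prowfs}(1).

\emph{The ``only if'' part of \textup{(2)}.} Let $j\col X\to Y$ be a
levelwise cofibration and a cohomology equivalence. Put $Q=Y/X$, so that
$H(Q;T)=0$ for all bounded above $T$. A lifting problem from $j$ to a
map $p\col E\to B$ in $F_n$ comes from a square $j_s\to p$, for some
$s$. We solve it first on a module over $Y_s$, and then show that some
$Y_t$ maps to that module.

Factor $Q_s\to *$ by $(C_{n+1},F_{n+1})$ to obtain an
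$(n+1)$--equivalence $Q_s\to T$ with $T$ fibrant and bounded above. Let
$PT\to T$ be the based path fibration, and put
\[
N=Q_s\times_TPT,\qquad Y'=Y_s\times_TPT .
\]
Then $N$ is the homotopy fiber of $Q_s\to T$, so it is in
$\dd_{\geq n+1}$. Constant paths define the map $u$ in the diagram
\[
\xymatrix{
X_s\ar[r]^u\ar[d] & Y'\ar[r]\ar[d] & Y_s\ar[d]\\
{*}\ar[r] & N\ar[r] & Q_s .}
\]
The right square is a pullback along a fibration and the outer rectangle
is a pushout along a cofibration. By properness and stability both are
homotopy cartesian. Hence the left square is homotopy cartesian, and so
homotopy cocartesian. Thus $u$ has homotopy cofiber $N$ and is an
$n$--equivalence. Factor $u$ as a cofibration $X_s\to Y''$ followed by
an acyclic fibration $Y''\to Y'$. The cofibration is in $C_n$, so there
is a map $Y''\to E$ that extends $X_s\to E$ and covers
$Y''\to Y_s\to B$.

Since $H(Q;T)=0$, there is a $t\geq s$ such that $Q_t\to Q_s\to T$ is
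zero in $\dd$. As $Q_t$ is cofibrant and $T$ is fibrant, we may choose a
nullhomotopy $Q_t\to PT$. It defines a map $Y_t\to Y'$ over $Y_s$ that
extends $X_t\to X_s\to Y'$. Because $j_t$ is a cofibration, this lifts
to a map $Y_t\to Y''$ extending $X_t\to X_s\to Y''$. The composite
$Y_t\to Y''\to E$ solves the lifting problem.

\emph{The ``only if'' part of \textup{(1)}.} Let $f\col X\to Y$ be a
level map and a cohomology equivalence, and fix $n$ and $s$. By Lemma
\ref{criterion} it suffices to find $t\geq s$ such that $f_t\to f_s$
factors through an $n$--equivalence.

Write $f=qj$, with $j\col X\to Z$ a levelwise cofibration and $q$ a
levelwise acyclic fibration. Then $j$ is a cohomology equivalence.
Factor $j_s$ as $i\col X_s\to E$ in $C_n$ followed by $p\col E\to Z_s$
in $F_n$. By (2), for some $t\geq s$ there is a map $Z_t\to E$ over
$Z_s$ that extends $X_t\to X_s\to E$. Factor it as a cofibration
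$Z_t\to B$ followed by an acyclic fibration $B\to E$. We obtain a
commutative diagram
\[
\xymatrix{
X_t\ar[r]\ar[d]_{j_t} & X_s\times_EB\ar[r]\ar[d] & X_s\ar[d]^i\\
Z_t\ar[r]\ar[d]_{q_t} & B\ar[r]\ar[d] & E\ar[d]^{q_sp}\\
Y_t\ar[r] & B\amalg_{Z_t}Y_t\ar[r] & Y_s}
\]
whose outer columns are $f_t$ and $f_s$, and whose top and bottom rows
compose to the structure maps. The upper middle map is an
$n$--equivalence, because $B\to E$ and its base change are acyclic
fibrations. The lower middle map is a $\ww$--equivalence by left
properness. So the middle column is the required $n$--equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the class of essentially levelwise cofibrations, and let $W$
be the class of cohomology equivalences. By Lemma \ref{prowfs} for the
constant sequence, $C$ is the left class of a weak factorization system.
A map in its right class is a retract of the second factor in Lemma
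\ref{prowfs}(2). That factor is a levelwise acyclic fibration, so the
right class lies in $W$.

The left class for the sequence $(C_n,F_n)$ is contained in $C$. By
Lemma \ref{prowfs}(1) and Proposition \ref{key}(2) it equals $C\cap W$.
Its right class consists of the retracts of special $F_\infty$--maps. So
Lemma \ref{recognition} gives a model structure with the stated
cofibrations and fibrations. Proposition \ref{key}(1) identifies the
weak equivalences.

For left properness, let $f$ be a weak equivalence and $j$ a
cofibration with the same source, represented as level maps on one index
set. By Lemma \ref{prowfs}(2), $j$ is a retract, under its source, of a
levelwise cofibration on that index set. Weak equivalences are closed
under retracts, so we may assume that $j$ is a levelwise cofibration.
The pushout square is then homotopy cocartesian at each level. So the
cones of $f$ and of its cobase change are levelwise $\ww$--equivalent,
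and the cobase change is in $W$. For right properness, Lemma
\ref{prowfs}(2) reduces in the same way to a pullback along a levelwise
fibration. That square is homotopy cartesian at each level, hence
homotopy cocartesian, and the cones again agree.

The simplicial enrichment is the usual one,
\[
\map(X,Y)=\lim\nolimits_t\colim_s\map(X_s,Y_t).
\]
Tensors and cotensors with finite simplicial sets are levelwise, and the
general ones are obtained by colimits and limits over finite subcomplexes
\cite[Section 16]{pro}. Let $j$ be a levelwise cofibration with quotient
$Q$. Its pushout--product with a horn inclusion is a levelwise acyclic
cofibration. Its pushout--product with $\partial\Delta^m\to\Delta^m$ is
a levelwise cofibration with quotient $\Sigma^mQ$. This is in $W$ if $j$
is, since $H(\Sigma^mQ;T)=H(Q;\Sigma^{-m}T)$. Hence the model structure
is simplicial.

Finally, $\Sigma$ and $\Omega$ are computed levelwise. They shift the
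coefficients of $H(-;T)$, so they preserve $W$. The unit and counit of
their adjunction are levelwise $\ww$--equivalences. Hence they induce
inverse equivalences of the homotopy category, and the model structure
is stable.
\end{proof}

\end{document}
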